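\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{introa}{Corollary \ref{cor:quotient}}
\newtheorem*{introb}{Theorem \ref{thm:cubes}}
\newtheorem*{introc}{Corollary \ref{cor:complexity}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ipz}{\mathrm{IP}_0}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title[Multiplicative richness of syndetic sets]{On the multiplicative richness of additively syndetic sets and their quotient sets}
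\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the multiplicative configurations that are forced by bounded gaps. We show that for every syndetic set $A \subseteq \N$ and every $\ell$, the integers $y$ for which $y, y^2, \ldots, y^\ell$ are all ratios of elements of $A$ form a set of positive lower density. Thus the quotient set of a syndetic set contains arbitrarily long geometric and geo-arithmetic progressions. We also prove that all syndetic subsets of $\N^m$ contain arbitrarily large multiplicative cubes with generators in the semigroup generated by a given polynomial curve if and only if the curve has no fixed prime divisor. The simplest case of either theorem answers the question of whether a syndetic set must contain a pair $\{x,xy^2\}$ with $y \geq 2$. The main tool is a F{\o}lner-type lemma for polynomials. Whether every syndetic set itself contains long geometric progressions remains open; we prove that it does when its word complexity is $\exp(H^{o(1)})$.
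\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background}

Behrend \cite{Beh} and Erd\H{o}s \cite{Erd} proved in 1935 that a subset of $\N = \{1,2,\ldots\}$ in which no element divides another has logarithmic density zero. This is an early example of an additive hypothesis forcing a multiplicative pattern. Density alone has a limited reach: the squarefree numbers have density $6/\pi^2$, yet they contain neither a pair with square ratio nor a three-term geometric progression. The squarefree numbers do have arbitrarily long gaps, and this paper is about what can be found once such gaps are forbidden.

We use the following terms for a set $A \subseteq \N$.
\begin{itemize}
\item $A$ is \emph{syndetic} if, for some $K$, it meets every block of $K$ consecutive positive integers.
\item $A$ is \emph{piecewise syndetic} if the union of finitely many of its translates contains arbitrarily long intervals.
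\item $A$ is \emph{GP-rich} if it contains progressions $\{x,xy,\ldots,xy^{\ell-1}\}$, with $y \geq 2$ an integer, of every length $\ell$.
\item $A$ is \emph{multiplicatively $\ipz$} if for every $r$ there are $y_1,\ldots,y_r \geq 2$ such that $\prod_{i \in \al} y_i \in A$ for all non-empty $\al \subseteq \{1,\ldots,r\}$.
\item The \emph{quotient set} of $A$ is $A/A = \{y \in \N \mid xy \in A \text{ for some } x \in A\}$.
\end{itemize}

Bergelson and Glasscock \cite{BG} charted the implications between additive and multiplicative notions of largeness. Those which start from a multiplicative hypothesis are plentiful. For instance, multiplicatively piecewise syndetic sets contain arbitrarily large finite-sums sets \cite[Theorem 7.1]{BG}, and sets of positive multiplicative density contain \emph{geo-arithmetic progressions} $\{c(a+id)^j \mid 1 \leq i,j \leq \ell\}$; see \cite{Ber05} and \cite[Theorem 8.8]{BG}.

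Much less is known in the other direction. Beiglb\"ock, Bergelson, Hindman, and Strauss \cite{BBHS} asked whether every syndetic set is GP-rich, and this is open already for progressions of length three; see \cite{RT} for a recent account. The weaker question of whether a syndetic set must contain a pair $\{x,xy^2\}$ with $y \geq 2$ was singled out in \cite[Section 9.1]{BG} and asked again in \cite[Question 9.4]{GKR}. The closest results known to us are the following.

\vskip.2cm
\noindent\quad\textbf{Theorem A} (\cite{DE}). \emph{A set of positive upper logarithmic density contains an infinite chain $x_1 \mid x_2 \mid x_3 \mid \cdots$ of distinct elements.}

\vskip.1cm
\noindent\quad\textbf{Theorem B} (\cite{Pat}; see also \cite{Nat}). \emph{A set whose gaps are at most $2$ contains a pair $\{x,xy^2\}$ with $y \geq 2$.}

\vskip.1cm
\noindent\quad\textbf{Theorem C} (\cite[Theorem 1.1]{GKR}). \emph{In every minimal dynamical system there is a residual set of points whose sets of return times to non-empty open sets are all GP-rich.}
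\vskip.2cm

Theorem A gives no control over the ratios. Theorem B rests on the identity $a(4a+3)^2+1 = (a+1)(4a+1)^2$, which is special to squares and to gaps of size two. Theorem C does not apply to a prescribed point.

\subsection{Results}

Our first result shows that the question in \cite{BBHS} has a positive answer for quotient sets, and that a positive proportion of all integers serve as the ratio.

\begin{introa}
Let $A \subseteq \N$ be syndetic and $\ell \in \N$. The set
\[\big\{ y \in \N \ \big| \ y, y^2, \ldots, y^\ell \in A/A \big\}\]
has positive lower density, is piecewise syndetic, and is multiplicatively $\ipz$. In particular, $A/A$ contains $\{(a+id)^j \mid 1 \leq i,j \leq \ell\}$ for some $a,d \in \N$.
\end{introa}

In particular, for each $k$, a positive proportion of the $k^{\text{th}}$ powers are ratios of elements of $A$. The corollary is a case of Theorem \ref{thm:density}, which concerns syndetic subsets of the semiring $\N^m$. Working in $\N^m$ is what allows one $y$ to serve for several exponents at once.

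Our second result finds configurations in $A$ itself. A \emph{polynomial curve} is a map $P: \N \to \N^m$ whose coordinates are polynomials with integer coefficients. It is \emph{admissible} if no prime divides the product of the coordinates of $P(t)$ for every $t$. Products in $\N^m$ are taken coordinatewise, and $y_\al = \prod_{i \in \al} y_i$.

\begin{introb}
Let $P$ be a non-constant polynomial curve, and let $R$ be the multiplicative semigroup generated by $P(\N)$. The following are equivalent:
\begin{enumerate}[label=(\Roman*)]
\item $P$ is admissible;
\item every syndetic subset of $\N^m$ contains $x$ and $xy$ for some $x \in \N^m$, $y \in R$;
\item for every syndetic $A \subseteq \N^m$ and every $r \in \N$, there are $x \in \N^m$ and pairwise coprime $y_1,\ldots,y_r \in R \setminus \{1\}$ such that $xy_\al \in A$ for all $\al \subseteq \{1,\ldots,r\}$.
\end{enumerate}
\end{introb}

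Taking $m=1$ and $P(t) = t^k$, we see that every syndetic set contains arbitrarily large multiplicative cubes whose generators are $k^{\text{th}}$ powers. The case $k=2$, $r=1$ answers the question from \cite{BG}.

Both theorems come from one construction. If the distribution of a random integer hardly changes on adding $1$, then that integer lies in a given syndetic set with probability bounded from below. We build random multiplicative cubes in which \emph{every vertex} has this property. Because the multiples of large powers are rare, the distributions in question live on very thin sets. The key is Lemma \ref{lem:folner}, a F{\o}lner-type lemma in which each value of a parameter may be used only once. Its proof is an induction on degree in the spirit of PET induction \cite{Ber87}. The use of the Chinese remainder theorem to turn such a Kakeya-like family into divisibility relations follows Green and Ruzsa \cite[Section 4]{GR}.

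We have not been able to decide whether every syndetic set is GP-rich; Section \ref{sec:three} explains where the construction stops. By a separate and simpler argument, we settle the question for sets of low complexity. Write $p_A(H)$ for the number of words of length $H$ in the indicator sequence of $A$.

\begin{introc}
Let $A \subseteq \N$ have positive upper logarithmic density. If for every $c>0$ there are infinitely many $H$ with $p_A(H) \leq \exp(H^c)$, then $A$ is GP-rich.
\end{introc}

It follows that Theorem C holds for \emph{every} point of a minimal subshift of polynomial complexity.

Section \ref{sec:defs} fixes notation, Section \ref{sec:folner} contains the F{\o}lner lemma, and Section \ref{sec:balanced} constructs the random cubes. The three results above are proved in Sections \ref{sec:cubes}, \ref{sec:quotients}, and \ref{sec:entropy}. Section \ref{sec:examples} gives examples which limit possible improvements, and Section \ref{sec:index} lists the recurring symbols.

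\section{Syndeticity and approximate invariance}\label{sec:defs}

Put $\N_0 = \N \cup \{0\}$ and $[r] = \{1,\ldots,r\}$. We regard $\Z^m$ as a ring under coordinatewise operations and identify an integer $a$ with $(a,\ldots,a)$. Divisibility, congruence, and coprimality are understood coordinatewise. The standard basis is $e_1,\ldots,e_m$, so $ye_j$ agrees with $y$ in coordinate $j$ and vanishes elsewhere. The empty product $y_\emptyset$ is $1$.

\begin{definition}\label{def:syndetic}
A set $A \subseteq \N^m$ is \emph{$K$-syndetic} if it meets $x + \{0,\ldots,K-1\}^m$ for every $x \in \N^m$. It is \emph{syndetic} if it is $K$-syndetic for some $K$.
\end{definition}

All random variables in this paper take finitely many values, and a \emph{value} is one taken with positive probability.

\begin{definition}\label{def:close}
We write $U \approx_\eps V$ if $|\Prob(U \in E) - \Prob(V \in E)| \leq \eps$ for every set $E$.
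\end{definition}

\begin{lemma}\label{lem:tv}
Let $U,V,W$ be random variables and $f,f'$ be functions.
\begin{enumerate}[label=(\Roman*)]
\item If $U \approx_\eps V$ and $V \approx_\eta W$, then $U \approx_{\eps+\eta} W$.
\item\label{it:push} If $U \approx_\eps V$, and $W$ is independent of $U$ and of $V$, then $f(W,U) \approx_\eps f(W,V)$. In particular, $f(U) \approx_\eps f(V)$ for every function $f$ of one variable.
\item\label{it:avg} If $W$ is independent of $U$ and $f(w,U) \approx_\eps f'(w,U)$ for every value $w$ of $W$, then $f(W,U) \approx_\eps f'(W,U)$.
\item\label{it:box} If $\theta$ is uniform on $[H]^d$ and $h,h' \in \Z^d$, then $\theta + h \approx_{\|h-h'\|_1/H} \theta + h'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement is the triangle inequality. The next two follow by conditioning on $W$. For the last, a shift by a basis vector changes the probability of any event by at most $1/H$.
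\end{proof}

\begin{lemma}\label{lem:hit}
Let $A \subseteq \N^m$ be $K$-syndetic, and put $\delta = K^{-m}/2$ and $\eps = \delta/(mK)$. If $U$ takes values in $\N^m$ and $U \approx_\eps U + e_j$ for all $j \in [m]$, then $\Prob(U \in A) \geq \delta$.
\end{lemma}

\begin{proof}
For $h \in \{0,\ldots,K-1\}^m$ we have $U + h \approx_{\delta} U$. Therefore
\[1 \leq \sum_h \Prob(U + h \in A) \leq K^m \big( \Prob(U \in A) + \delta \big). \qedhere\]
\end{proof}

\section{A F{\o}lner lemma for polynomials}\label{sec:folner}

Suppose that $t$ is a random integer and $p_1,\ldots,p_N$ are polynomials. It is easy to find a random $\sigma$ for which the variables $\sigma + p_i(t)$ have nearly the same distribution: take $\sigma$ uniform on a very long interval. We will show that, for a suitable $t$, one may take $\sigma$ to be a \emph{function of $t$}. This restriction is what permits the use of the Chinese remainder theorem in the next section.

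Fix $d \in \N$. For $k \geq 0$, let $V_k$ be the additive group of polynomials in $X$ of degree at most $k$ with coefficients in $\Z^d$, and let $V_{-1} = \{0\}$. A pair $g = (\sigma,t) \in V_k \times \Z$ acts on polynomials of any degree by
\[g p = \sigma + p(X+t).\]
These maps form a group $\Gamma_k$, with product $(\sigma',t')(\sigma,t) = (\sigma' + \sigma(X+t'),\, t+t')$.

\begin{definition}\label{def:separated}
Let $M \in \N$. A random element $g = (\sigma,t)$ of $\Gamma_k$ is \emph{$M$-separated} if $t$ takes values in $M\N_0$ and $\sigma$ is a function of $t$.
\end{definition}

\begin{remark}\label{rmk:product}
Let $g = (\sigma,t)$ be $M$-separated, and let $M'$ be a multiple of $M$ exceeding every value of $t$. If $g' = (\sigma',t')$ is $M'$-separated, then $g'g$ is $M$-separated. Indeed, $t+t'$ determines $t$, which is its remainder modulo $M'$, and hence it determines both $g$ and $g'$.
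\end{remark}

\begin{lemma}\label{lem:folner}
Let $k \geq -1$, $M \in \N$, $\eps > 0$, and let $\cP \subseteq V_k$ be finite. There is an $M$-separated random element $g$ of $\Gamma_k$ such that $gp \approx_\eps gp'$ for all $p,p' \in \cP$.
\end{lemma}

\begin{proof}
We induct on $k$. For $k=-1$, take $g$ to be the identity. Let $k \geq 0$, and assume the lemma for $k-1$. For $p \in V_k$, call the coefficient $h(p) \in \Z^d$ of $X^k$ the \emph{height} of $p$. We have $h((\sigma,t)p) = h(\sigma) + h(p)$, so elements of $\Gamma_{k-1}$ preserve height. We first deal with polynomials of equal height.

\smallskip
\noindent\emph{Claim. For every finite $\cQ \subseteq V_k$, $M \in \N$, and $\eta > 0$, there is an $M$-separated random element $g$ of $\Gamma_{k-1}$ such that $gp \approx_\eta gp'$ whenever $p,p' \in \cQ$ and $h(p) = h(p')$.}
\smallskip

Suppose first that all members of $\cQ$ have the same height $a$. Apply the lemma for $k-1$ to the set $\cQ - aX^k \subseteq V_{k-1}$, with error $\eta$, to obtain $(\sigma,t)$. Put
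\[g = \big( \sigma + aX^k - a(X+t)^k, \ t \big).\]
This is an $M$-separated element of $\Gamma_{k-1}$, and
\[gp = aX^k + (\sigma,t)(p - aX^k).\]
The claim follows in this case.

In general, we induct on the number of heights in $\cQ$. Let $\cQ_2$ consist of the members of $\cQ$ of one particular height, and let $\cQ_1 = \cQ \setminus \cQ_2$. Choose an $M$-separated $g_1$ satisfying the claim for $\cQ_1$. All members of the finite set
\[\cQ' = \{ \gamma p \mid \gamma \text{ a value of } g_1, \ p \in \cQ_2 \}\]
have the same height. So there is an $M'$-separated $g_2$, independent of $g_1$, satisfying the claim for $\cQ'$, where $M'$ is as in Remark \ref{rmk:product}. Put $g = g_2g_1$. If $p,p' \in \cQ_1$ have equal height, then $g_1p \approx_\eta g_1p'$, and Lemma \ref{lem:tv} \ref{it:push} gives $gp \approx_\eta gp'$. If $p,p' \in \cQ_2$, then $g_2\gamma p \approx_\eta g_2 \gamma p'$ for each value $\gamma$ of $g_1$, and Lemma \ref{lem:tv} \ref{it:avg} gives $gp \approx_\eta gp'$. This proves the claim.

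It remains to randomize the height. Choose $H$ so that $\|h(p)-h(p')\|_1/H \leq \eps/2$ for all $p,p' \in \cP$. Let $\theta$ be uniform on $[H]^d$, fix an injection $\iota: [H]^d \to M\N$, and put
\[g_1 = \big(\theta X^k, \ \iota(\theta)\big).\]
This element of $\Gamma_k$ is $M$-separated, and $h(g_1p) = \theta + h(p)$. Let $\cQ$ be the set of all values of $g_1p$ for $p \in \cP$. Apply the claim to $\cQ$, with $\eta = \eps/4$ and with $M'$ as in Remark \ref{rmk:product}, to obtain $g_2$ independent of $\theta$. For each height $a$ occurring in $\cQ$, fix $\rho(a) \in \cQ$ of height $a$. Then $g = g_2g_1$ is $M$-separated, and for $p,p' \in \cP$,
\[gp \ \approx_{\eps/4} \ g_2\,\rho\big(\theta + h(p)\big) \ \approx_{\eps/2} \ g_2\,\rho\big(\theta + h(p')\big) \ \approx_{\eps/4} \ gp'.\]
The outer relations follow from the claim on conditioning on $\theta$. The middle one follows from Lemma \ref{lem:tv} \ref{it:box} and \ref{it:push}.
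\end{proof}

In the form that we will use, the random parameter is chosen before the polynomial.

\begin{corollary}\label{cor:folner}
Let $S \subseteq \Z^m$ be finite, $k \in \N_0$, and $\eps > 0$. There is a random variable $t$ with values in $\N_0$ with the following property. For every polynomial $p$ of degree at most $k$ with coefficients in $\Z^m$, there is a function $\sigma: \N_0 \to \Z^m$ such that
\[\sigma(t) + s\,p(t) \ \approx_\eps \ \sigma(t) + s'p(t) \qquad \text{for all } s,s' \in S.\]
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:folner} with $\Z^d = (\Z^m)^{k+1}$ to the polynomials $(s,sX,\ldots,sX^k)$, $s \in S$, and evaluate at $X=0$. This gives $t$ and functions $\sigma_0,\ldots,\sigma_k$ for which the random vectors
\[\big( \sigma_0(t) + s, \ \sigma_1(t) + st, \ \ldots, \ \sigma_k(t) + st^k \big), \qquad s \in S,\]
are pairwise within $\eps$ in the sense of Definition \ref{def:close}. Given $p = \sum_i c_iX^i$, put $\sigma = \sum_i c_i\sigma_i$ and apply the map $(z_0,\ldots,z_k) \mapsto \sum_i c_iz_i$.
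\end{proof}

\section{Balanced vectors: multiplicative cubes with additively invariant vertices}\label{sec:balanced}

\begin{definition}\label{def:balanced}
A random vector $(n,y_1,\ldots,y_r)$ with entries in $\N^m$ is \emph{$\eps$-balanced of rank $r$} if
\begin{enumerate}[label=(\Roman*)]
\item\label{it:div} $y_{[r]}$ always divides $n$, and
\item\label{it:inv} $(n,y_\al) \approx_\eps (n + y_\al e_j, y_\al)$ for all $\al \subseteq [r]$ and $j \in [m]$.
\end{enumerate}
\end{definition}

For such a vector, each of the $2^r$ quotients $n/y_\al$ lies in $\N^m$ and satisfies
\begin{equation}\label{eqn:vertex}
n/y_\al \ \approx_\eps \ n/y_\al + e_j \qquad \text{for all } j \in [m].
\end{equation}
A uniformly random element of $[H]^m$ is $1/H$-balanced of rank $0$. The aim of this section is to raise the rank by one, with the new generator on a prescribed curve. We need a supply of pairwise coprime polynomial values.

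\begin{lemma}\label{lem:coprime}
Let $F \in \Z[X]$ have no fixed prime divisor, let $T \subseteq \Z$ be finite, and let $Q \in \N$ and $b_0 \in \Z$ satisfy $\gcd(F(b_0),Q)=1$. There are a positive multiple $W$ of $Q$ and an infinite arithmetic progression $B \subseteq \N \cap (b_0 + Q\Z)$ such that, for each $b \in B$, the numbers $F(b+W\tau)$, $\tau \in T$, are pairwise coprime.
\end{lemma}

\begin{proof}
Let $D = \deg F$. Choose $W$ divisible by $Q$ and by every prime up to $D|T|$, and larger than the distance between any two complex roots of $F$. For distinct $\tau,\tau' \in T$, the polynomials $F(X+W\tau)$ and $F(X+W\tau')$ have no common root, so the ideal they generate in $\Z[X]$ contains a non-zero integer. Let $\Delta$ be the product of these integers. For any $b$, a prime dividing two of the numbers $F(b+W\tau)$ must divide $\Delta$.

For each prime $p \mid \Delta$ with $p \nmid Q$, we choose a residue $b_p$ such that $p \nmid F(b_p + W\tau)$ for all $\tau \in T$. If $p \mid W$, any non-root of $F$ modulo $p$ will do. If $p \nmid W$, then $p > D|T|$; since $F$ has at most $D$ roots modulo $p$, fewer than $p$ residues are excluded.

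Let $B$ consist of the $b \in \N$ with $b \equiv b_0 \pmod Q$ and $b \equiv b_p \pmod p$ for all these primes $p$. For $b \in B$ we also have $F(b+W\tau) \equiv F(b_0) \pmod Q$. Hence no prime factor of $\Delta$ divides any $F(b+W\tau)$.
\end{proof}

\begin{proposition}\label{prop:extend}
Let $(n,y_1,\ldots,y_r)$ be $\eps$-balanced, and let $Q \in \N$ be divisible by every value of $y_{[r]}$. Let $P$ be an admissible polynomial curve with $P(b_0) \equiv 1 \pmod Q$ for some $b_0 \in \Z$, and let $\eta > 0$. There are a finite set $T' \subseteq \N_0$ and an infinite arithmetic progression $B \subseteq \N$ with the following property. For every $b \in B$, there is an $(\eps+\eta)$-balanced vector
\[(n',y_1,\ldots,y_r,y_{r+1})\]
in which $y_1,\ldots,y_r$ are unchanged, $y_{r+1}$ takes values in $P(b+T')$, and $y_{r+1} \equiv 1 \pmod Q$.
\end{proposition}

\begin{proof}
Let $S$ be the set of values of $n$, and let $k$ be the degree of $P$. Let $t$ be given by Corollary \ref{cor:folner} for $S$, $k$, and $\eta/2$, and take it to be independent of $(n,y_1,\ldots,y_r)$. Let $T$ be the set of values of $t$. Apply Lemma \ref{lem:coprime}, with $F$ the product of the coordinates of $P$, to obtain $W$ and $B$. Put $T' = WT$.

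Fix $b \in B$, and let $q(X) = P(b+WX)$. Since $Q \mid W$ and $b \equiv b_0 \pmod Q$, we can write
\[q = 1 + Qp,\]
where $p$ has degree at most $k$ and coefficients in $\Z^m$. Let $\sigma$ be the function that Corollary \ref{cor:folner} attaches to $p$. The elements $q(\tau) \in \N^m$, $\tau \in T$, are pairwise coprime. By the Chinese remainder theorem in each coordinate, there is $z \in \Z^m$ with
\[z + \sigma(\tau) \in \N^m \quad \text{and} \quad q(\tau) \mid z + \sigma(\tau) \qquad \text{for all } \tau \in T.\]
Define
\begin{equation}\label{eqn:new}
n' = Q\big(z + \sigma(t)\big) + q(t)\,n, \qquad y_{r+1} = q(t).
\end{equation}
Both summands of $n'$ are divisible by $y_{[r]}\,q(t)$, so Definition \ref{def:balanced} \ref{it:div} holds. Fix $\al \subseteq [r]$ and $j \in [m]$. We verify Definition \ref{def:balanced} \ref{it:inv} for $\al' = \al \cup \{r+1\}$ and for $\al$.

For $\al'$, consider the random map
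\[(u,v) \longmapsto \big( Q(z+\sigma(t)) + q(t)u, \ q(t)v \big).\]
It sends $(n,y_\al)$ to $(n',y_{\al'})$, and it sends $(n+y_\al e_j,y_\al)$ to $(n'+y_{\al'}e_j,y_{\al'})$. Since $t$ is independent of $(n,y_\al)$, Lemma \ref{lem:tv} \ref{it:push} gives
\[(n',y_{\al'}) \approx_\eps (n'+y_{\al'}e_j,y_{\al'}).\]

For $\al$, rewrite \eqref{eqn:new} as
\[n' = n + Q\big( z + \sigma(t) + n\,p(t) \big).\]
Fix $s_0 \in S$, and put $Z = Q(z + \sigma(t) + s_0\,p(t))$, which is independent of $(n,y_\al)$. Conditioning on $(n,y_\al)$ and using Corollary \ref{cor:folner}, we find that $(n',y_\al) \approx_{\eta/2} (n+Z,y_\al)$. Therefore
\[(n',y_\al) \approx_{\eta/2} (n+Z,y_\al) \approx_\eps (n+Z+y_\al e_j,y_\al) \approx_{\eta/2} (n'+y_\al e_j,y_\al),\]
where the middle relation is Lemma \ref{lem:tv} \ref{it:push} and the last is the image of the first under $(u,v) \mapsto (u+ve_j,v)$.
\end{proof}

\section{Additive syndeticity implies multiplicative \texorpdfstring{$\ipz$}{IP0} up to dilation}\label{sec:cubes}

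We use the following multidimensional form of Sperner's theorem.

\begin{theorem}[{\cite{GRS}}]\label{thm:grs}
For all $r \in \N$ and $\delta > 0$, there is $N \in \N$ with the following property. If $\mathcal{A}$ is a family of at least $\delta 2^N$ subsets of $[N]$, then there are pairwise disjoint $\gamma_0,\gamma_1,\ldots,\gamma_r \subseteq [N]$, with $\gamma_1,\ldots,\gamma_r$ non-empty, such that $\gamma_0 \cup \bigcup_{i \in \al} \gamma_i \in \mathcal{A}$ for all $\al \subseteq [r]$.
\end{theorem}

\begin{theorem}\label{thm:cubes}
Let $P$ be a non-constant polynomial curve, and let $R$ be the multiplicative semigroup generated by $P(\N)$. The following are equivalent:
\begin{enumerate}[label=(\Roman*)]
\item\label{it:adm} $P$ is admissible;
\item\label{it:pair} every syndetic subset of $\N^m$ contains $x$ and $xy$ for some $x \in \N^m$, $y \in R$;
\item\label{it:cube} for every syndetic $A \subseteq \N^m$ and every $r \in \N$, there are $x \in \N^m$ and pairwise coprime $y_1,\ldots,y_r \in R \setminus \{1\}$ such that $xy_\al \in A$ for all $\al \subseteq [r]$.
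\end{enumerate}
\end{theorem}

\begin{proof}
Clearly \ref{it:cube} implies \ref{it:pair}. If $P$ is not admissible, there is a prime $p$ which divides some coordinate of each element of $R$. The syndetic set $(\N \setminus p\N)^m$ then contains no $xy$ with $y \in R$. So \ref{it:pair} implies \ref{it:adm}.

Assume \ref{it:adm}. Let $A$ be $K$-syndetic, take $\delta$ and $\eps$ from Lemma \ref{lem:hit}, and take $N$ from Theorem \ref{thm:grs}. Put $\eta = \eps/(N+1)$. Starting from an $\eta$-balanced vector of rank $0$, we apply Proposition \ref{prop:extend} $N$ times, as follows.

At each step, let $Q$ be as in that proposition. By admissibility and the Chinese remainder theorem, $P(b_0)$ is coprime to $Q$ for some $b_0$. By Euler's theorem, the admissible curve $P^{\varphi(Q)}$ takes the value $1$ modulo $Q$ at $b_0$, and we apply the proposition to this curve. Since $P$ is non-constant, we may take $b \in B$ so large that the new generator is never $1$. The new generator lies in $R$, and it is coprime to the earlier ones because it is congruent to $1$ modulo $Q$.

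We arrive at an $\eps$-balanced vector $(n,w_1,\ldots,w_N)$ in which the $w_i$ are always pairwise coprime elements of $R \setminus \{1\}$. By \eqref{eqn:vertex} and Lemma \ref{lem:hit}, the random family
\[\mathcal{A} = \{ \beta \subseteq [N] \mid n/w_\beta \in A \}\]
has expected size at least $\delta 2^N$. Fix an outcome for which $|\mathcal{A}| \geq \delta 2^N$, and let $\gamma_0,\ldots,\gamma_r$ be as in Theorem \ref{thm:grs}. Put $y_i = w_{\gamma_i}$ and $x = n/w_{\gamma_0 \cup \cdots \cup \gamma_r}$. For every $\al \subseteq [r]$,
\[xy_\al = n/w_\beta \in A, \qquad \text{where } \beta = \gamma_0 \cup \bigcup_{i \in [r] \setminus \al} \gamma_i. \qedhere\]
\end{proof}

The balanced vector in this proof does not depend on $A$. So $x$ and the $y_i$ may be taken from a finite set depending only on $P$, $K$, and $r$.

\begin{corollary}\label{cor:powers}
Let $A \subseteq \N$ be syndetic and $k,r \in \N$. There are $x \in \N$ and pairwise coprime $y_1,\ldots,y_r \geq 2$ such that $x\,y_\al^k \in A$ for all $\al \subseteq [r]$.
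\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:cubes} to $P(t) = t^k$.
\end{proof}

\section{Additive syndeticity implies GP-richness of the quotient set}\label{sec:quotients}

So far we have made little use of the freedom to choose $b \in B$ in Proposition \ref{prop:extend}. It shows that the ratios found in the previous section are abundant.

\begin{theorem}\label{thm:density}
Let $A \subseteq \N^m$ be syndetic and $k_1,\ldots,k_m \in \N$. The set
\[G = \big\{ y \in \N \ \big| \ x \cdot (y^{k_1},\ldots,y^{k_m}) \in A \text{ for some } x \in A \big\}\]
has positive lower density, is piecewise syndetic, and is multiplicatively $\ipz$.
\end{theorem}

\begin{proof}
The curve $P(t) = (t^{k_1},\ldots,t^{k_m})$ satisfies $P(1)=1$ and $P(uv) = P(u)P(v)$. In particular it is admissible, and Theorem \ref{thm:cubes} shows that $G$ is multiplicatively $\ipz$. For the other two assertions, we prove:
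\begin{equation}\label{eqn:cover}
\begin{gathered}
\text{there are finite sets $U \subseteq \N$, $T \subseteq \N_0$ and an infinite progression $B \subseteq \N$}\\
\text{such that for each $b \in B$, there are $u \in U$, $\tau \in T$ with $u(b+\tau) \in G$.}
\end{gathered}
\end{equation}

Suppose that \eqref{eqn:cover} fails. Let $A$ be $K$-syndetic, take $\delta$ and $\eps$ from Lemma \ref{lem:hit}, fix an integer $N \geq 1/\delta$, and put $\eta = \eps/(N+1)$. For $r = 0,\ldots,N$ we construct an $(r+1)\eta$-balanced vector $(n,P(u_1),\ldots,P(u_r))$, where the $u_i$ are random positive integers, such that always
\begin{equation}\label{eqn:avoid}
u_{i+1} \cdots u_{i'} \notin G \qquad \text{for all } 0 \leq i < i' \leq r.
\end{equation}
For $r=0$, any $\eta$-balanced vector of rank $0$ will do. Given the vector of rank $r < N$, let $U$ consist of $1$ and all values of the products $u_{i+1} \cdots u_r$, $0 \leq i < r$. Apply Proposition \ref{prop:extend} with $b_0 = 1$ to obtain $T'$ and $B$. Since \eqref{eqn:cover} fails, there is $b \in B$ such that $U(b+T')$ is disjoint from $G$. For this $b$, the new generator is $P(u_{r+1})$ with $u_{r+1} \in b+T'$, so \eqref{eqn:avoid} holds for $r+1$.

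Now take $r = N$. By \eqref{eqn:vertex} and Lemma \ref{lem:hit}, each of the $N+1$ elements
\[x_i = n/P(u_1 \cdots u_i), \qquad 0 \leq i \leq N,\]
lies in $A$ with probability at least $\delta$. Since $(N+1)\delta > 1$, there is an outcome in which $x_i, x_{i'} \in A$ for some $i < i'$. But $x_i = x_{i'} P(u_{i+1} \cdots u_{i'})$, so $u_{i+1} \cdots u_{i'} \in G$. This contradicts \eqref{eqn:avoid} and proves \eqref{eqn:cover}.

Each $b \in B$ with $b \leq Y/\max U - \max T$ yields an element of $G \cap [1,Y]$, and each element of $G$ arises in this way from at most $|U||T|$ values of $b$. Hence $G$ has positive lower density. Finally, $B$ is the union of the finitely many sets $\{b \in B \mid u(b+\tau) \in G\}$. Piecewise syndeticity is partition regular \cite[Theorem 4.40]{HS}, so one of these sets is piecewise syndetic. So is its image under $b \mapsto u(b+\tau)$, which lies in $G$.
\end{proof}

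\begin{corollary}\label{cor:quotient}
Let $A \subseteq \N$ be syndetic and $\ell \in \N$. The set
\[\big\{ y \in \N \ \big| \ y, y^2, \ldots, y^\ell \in A/A \big\}\]
has positive lower density, is piecewise syndetic, and is multiplicatively $\ipz$. In particular, $A/A$ contains $\{(a+id)^j \mid 1 \leq i,j \leq \ell\}$ for some $a,d \in \N$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:density} to the Cartesian power $A \times \cdots \times A \subseteq \N^\ell$, with $k_j = j$. For the last statement, a set of positive lower density contains arbitrarily long arithmetic progressions \cite{Sz}.
\end{proof}

The same argument applies to a product $A_1 \times \cdots \times A_m$ of different syndetic sets, and shows that $\bigcap_j A_j/A_j$ has all the properties in the corollary. There is also a consequence for product sets.

\begin{corollary}\label{cor:product}
Let $A \subseteq \N$ be syndetic and $h \in \N$. For all $y$ in a set of positive lower density, the set $\{a_1 \cdots a_h \mid a_i \in A\}$ contains a geometric progression of length $2^h$ and ratio $y$.
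\end{corollary}

\begin{proof}
Suppose that $y^i \in A/A$ for all $i \leq 2^h$. For $0 \leq j < h$, choose $x_j \in A$ with $x_jy^{2^j} \in A$. Writing $i < 2^h$ in binary expresses $x_0 \cdots x_{h-1}y^i$ as a product of $h$ elements of $A$.
\end{proof}

For comparison, the products of $h$ squarefree numbers contain no geometric progression of length $h+2$.

\section{Additive density and low complexity imply GP-richness}\label{sec:entropy}

A \emph{logarithmic mean} is a functional on bounded functions $f: \N \to \mathbb{R}$ of the form
\[\lambda(f) = \lim_{N \to \mathcal{U}} \frac{1}{\log N} \sum_{n \leq N} \frac{f(n)}{n},\]
where $\mathcal{U}$ is a non-principal ultrafilter. We write $\lambda(A)$ for $\lambda(1_A)$. The upper logarithmic density of a set is attained by some such mean. Every logarithmic mean is translation invariant, and the substitution $n \mapsto qn$ gives
\begin{equation}\label{eqn:dilate}
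\lambda(A/q) = q\,\lambda(A \cap q\N), \qquad \text{where } A/q = \{n \in \N \mid qn \in A\}.
\end{equation}
With respect to $\lambda$, any function on $\N$ taking finitely many values is a random variable. This applies to the window
\[\omega_H(n) = \big(1_A(n+1),\ldots,1_A(n+H)\big),\]
whose Shannon entropy satisfies $\Ent(\omega_H) \leq \log p_A(H)$.

The next theorem says that a dense set can avoid geometric progressions only if its windows carry information about many primes. The accounting with mutual information is borrowed from Tao's entropy decrement argument \cite{Tao}. As usual, $\pi(x)$ is the number of primes up to $x$.

\begin{theorem}\label{thm:entropy}
For all $\ell \geq 2$ and $\delta > 0$, there is $J \in \N$ with the following property. Suppose that $\lambda(A) = \delta$ for a logarithmic mean $\lambda$, and that $A$ contains no geometric progression of length $\ell$ whose ratio is a prime power. Then
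\[\Ent(\omega_H) \geq \delta^2\, \pi\big(H^{1/J}\big) \qquad \text{for all } H \in \N.\]
\end{theorem}

\begin{proof}
By Szemer\'edi's theorem \cite{Sz}, there is $J$ such that every subset of $\{0,\ldots,J-1\}$ with at least $\delta J/4$ elements contains an arithmetic progression of length $\ell$. For each prime $p$ and each $x \in \N$, we then have $\sum_{0 \leq j < J} 1_A(xp^j) < \delta J/4$. Applying $\lambda$, we find a power $q_p = p^j$, $j < J$, with $\lambda(A/q_p) \leq \delta/4$.

Fix $H$, write $\omega = \omega_H$, and consider the primes $p \leq H^{1/J}$. Let $c_p(n)$ be the residue of $-n$ modulo $q_p$. By translation invariance and the Chinese remainder theorem, the random variables $c_p$ are uniform and independent.

Fix such a prime, and put $q = q_p$ and $L = \lfloor H/q \rfloor \geq 1$. For $w \in \{0,1\}^H$ and a residue $c$ modulo $q$, define
\[f(w,c) = \frac{1}{L} \sum_{\substack{1 \leq h \leq qL \\ h \equiv c \ (\mathrm{mod}\ q)}} w_h \in [0,1].\]
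By translation invariance and \eqref{eqn:dilate},
\[\E f(\omega,c_p) = \frac{1}{L} \sum_{h=1}^{qL} \lambda\big(\{n \mid n+h \in A \cap q\N\}\big) = \lambda(A/q) \leq \delta/4.\]
On the other hand, if $c$ is uniform and independent of $\omega$, then $\E f(\omega,c) = \delta$. So the distribution of $(\omega,c_p)$ is at total variation distance at least $3\delta/4$ from the product of its marginals. By Pinsker's inequality \cite[Lemma 11.6.1]{CT}, the mutual information satisfies $I(\omega;c_p) \geq 2(3\delta/4)^2 \geq \delta^2$.

Since the $c_p$ are independent and conditional entropy is subadditive,
\[\Ent(\omega) \geq I\big(\omega;(c_p)_p\big) \geq \sum_{p \leq H^{1/J}} I(\omega;c_p) \geq \delta^2\,\pi\big(H^{1/J}\big). \qedhere\]
\end{proof}

\begin{corollary}\label{cor:complexity}
Let $A \subseteq \N$ have positive upper logarithmic density. If for every $c>0$ there are infinitely many $H$ with $p_A(H) \leq \exp(H^c)$, then $A$ is GP-rich.
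\end{corollary}

\begin{proof}
Otherwise, Theorem \ref{thm:entropy} and Chebyshev's lower bound for $\pi$ give $J$ such that $\log p_A(H) > H^{1/(2J)}$ for all large $H$.
\end{proof}

Now let $x$ be any point of a minimal subshift of polynomial complexity. A non-empty open set contains a cylinder, and the set of return times of $x$ to that cylinder is syndetic and has polynomial complexity. It is therefore GP-rich. This covers, for example, every point of a primitive substitution subshift.

\section{Extremal examples}\label{sec:examples}

This section shows that several natural strengthenings of our results are false. It ends with a case that we cannot decide.

\subsection{Dense or thick but without square ratios}

Syndeticity in Sections \ref{sec:cubes} and \ref{sec:quotients} cannot be weakened to positive density, as the squarefree numbers show. Nor can it be weakened to piecewise syndeticity. To see this, choose intervals $I_j = [x_j,x_j+j]$ one at a time, with $x_j > j$ and with $I_j$ to the right of the earlier intervals. The square multiples of the finitely many integers already chosen form a set of density zero, so $I_j$ may be chosen to avoid them. The union of the $I_j$ contains no pair $\{x,xy^2\}$ with $y \geq 2$.

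\subsection{Finite cubes but no infinite chain}

In contrast with Theorem A, Corollary \ref{cor:powers} has no infinite version.

\begin{lemma}
There is a syndetic set $A \subseteq \N$ such that for each $x \in \N$, only finitely many $y$ satisfy $xy^2 \in A$.
\end{lemma}

\begin{proof}
Write each $n$ as $s(n)$ times a square, with $s(n)$ squarefree. Form $A$ by taking from each block $\{3i+1,3i+2,3i+3\}$, $i \geq 0$, one element at which $s$ is largest. If $A$ contained infinitely many numbers $xy^2$ for a fixed $x$, then for some $c \leq x^3$ the equation $(n+1)(n+2)(n+3) = cz^2$ would have infinitely many integer solutions. This contradicts Siegel's theorem \cite[Theorem IX.4.3]{Sil}.
\end{proof}

\subsection{Positive lower density but not syndetic}

The set $G$ in Theorem \ref{thm:density} need not be syndetic, and its lower density cannot be bounded below in terms of the gaps of $A$.

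\begin{lemma}
For every $c \geq 3$, there is a $16$-syndetic set $A \subseteq \N$ for which $\{y \mid y^2 \in A/A\}$ is not syndetic and has lower density at most $e^{-c}$.
\end{lemma}

\begin{proof}
Put $\nu(n) = \lfloor c^{-1}\log n \rfloor$ and $A = \{n \mid n \equiv 2\nu(n)+1 \pmod 8\}$. Each level set of $\nu$ is an interval of more than $16$ integers. So any $16$ consecutive integers include $8$ consecutive ones on which $\nu$ is constant, and $A$ is $16$-syndetic.

If $x,xy^2 \in A$, then $y$ is odd, so $xy^2 \equiv x \pmod 8$ and $\nu(xy^2) \equiv \nu(x) \pmod 4$. Thus $2c^{-1}\log y$ is at distance less than $1$ from $4\Z$. No such $y$ lies in any of the intervals $[e^{c(4i+1)/2},e^{c(4i+3)/2}]$, $i \in \N$.
\end{proof}

\subsection{Small entropy but not GP-rich}

The lower bound in Theorem \ref{thm:entropy} has the right shape: the exponent of $H$ must tend to zero as $\ell$ grows.

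\begin{lemma}
Let $k \geq 2$. The set of $k$-free numbers has positive density, contains no geometric progression of length $k+1$, and satisfies $\Ent(\omega_H) = O_k(H^{1/k}\log H)$ for every logarithmic mean.
\end{lemma}

\begin{proof}
The density is $1/\zeta(k)$, and $xy^k$ is not $k$-free for $y \geq 2$. The window $\omega_H(n)$ is determined by two pieces of data. The first consists of the residues of $n$ modulo $p^k$ for $p \leq H^{1/k}$, and has entropy $O_k(H^{1/k})$. The second records, for each $h \in [H]$, whether $p^k \mid n+h$ for some $p > H^{1/k}$. Each of these $H$ events has probability $O_k(H^{1/k-1})$, and hence entropy $O_k(H^{1/k-1}\log H)$.
\end{proof}

\subsection{Two exponents but not three}\label{sec:three}

In the cubes of Theorem \ref{thm:cubes}, a given prime occurs in a given coordinate with at most two different exponents. A three-term geometric progression requires three. If there were $\eps$-balanced vectors of every rank, for every $\eps>0$, with $y_1 = \cdots = y_r \neq 1$, then Lemma \ref{lem:hit} and Szemer\'edi's theorem would show that every syndetic set is GP-rich. Proposition \ref{prop:extend} cannot produce such vectors, since each new generator is coprime to all of the previous ones.

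The last two terms of a progression $\{x,xy,xy^2\}$ have the same prime divisors. We do not know whether even this much is forced by syndeticity, and a negative answer to the following question would also answer the question in \cite{BBHS} in the negative.

\begin{question}
Does every syndetic subset of $\N$ contain two distinct integers with the same set of prime divisors?
\end{question}

\section{Index}\label{sec:index}

\noindent
\begin{tabular}{lll}
Symbol & Location & Description \\ \hline
$A/A$ & Sec.\ \ref{sec:intro} & Integer ratios of elements of $A$ \\
$\approx_\eps$ & Def.\ \ref{def:close} & Closeness of distributions \\
$\Gamma_k$, $V_k$ & Sec.\ \ref{sec:folner} & Group of maps $p \mapsto \sigma + p(X+t)$; polynomials \\
$K$-syndetic & Def.\ \ref{def:syndetic} & Meets every box of side $K$ \\
$\lambda$, $\omega_H$ & Sec.\ \ref{sec:entropy} & Logarithmic mean; window of length $H$ \\
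$(n,y_1,\ldots,y_r)$ & Def.\ \ref{def:balanced} & Balanced vector \\
$p_A(H)$ & Sec.\ \ref{sec:intro} & Word complexity of $A$ \\
$y_\al$ & Sec.\ \ref{sec:intro} & The product $\prod_{i \in \al} y_i$
\end{tabular}

\end{document}
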